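# A short proof of the fractional Gagliardo–Nirenberg inequality with BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Van Schaftingen's inequality, which bounds the $\dot W^{s,p}$ seminorm by the BMO and $\dot W^{1,sp}$ seminorms on a convex domain. Truncating the differences $|f(x)-f(y)|$ at a multiple of $\|f\|_{\mathrm{BMO}}$ changes the Gagliardo seminorm by a factor of at most 2, and Jensen's inequality bounds the truncated seminorm. No maximal function, covering argument or chain of balls is used. The proof keeps the original dependence on $s$. It also removes the geometric hypothesis on the convex domain and the dependence of the constant on the domain.

## 1. Introduction

Throughout, $\Omega\subseteq\mathbb R^d$ is nonempty, open and convex. For $x\in\Omega$ and $r>0$, let $B(x,r)=\{y\in\Omega:|y-x|<r\}$ be the ball **relative to $\Omega$**. For measurable $f:\Omega\to\mathbb R$, put

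$$
[f]_{s,p}^p=\iint_{\Omega\times\Omega}\frac{|f(x)-f(y)|^p}{|x-y|^{d+sp}}\,dx\,dy
$$

and

$$
\|f\|_{\mathrm{BMO}}=\sup_{x\in\Omega,\ r>0}\ \frac1{|B(x,r)|^2}\int_{B(x,r)}\int_{B(x,r)}|f(z)-f(w)|\,dw\,dz .
$$

The space $\dot W^{1,q}(\Omega)$ consists of the weakly differentiable functions with $Df\in L^q(\Omega)$. We write $\sigma_d=2\pi^{d/2}/\Gamma(d/2)$ for the area of the unit sphere of $\mathbb R^d$.

**Theorem.** *Let $d\ge1$, $1<p<\infty$ and $1/p<s<1$. For every open convex $\Omega\subseteq\mathbb R^d$ and every $f\in\dot W^{1,sp}(\Omega)\cap\mathrm{BMO}(\Omega)$,*

$$
[f]_{s,p}^p\le\frac{C}{(sp-1)(1-s)}\,\|f\|_{\mathrm{BMO}}^{(1-s)p}\int_\Omega|Df|^{sp}, \tag{1}
$$

*where $C=2^p(p-1)\,\sigma_d\,(6\cdot16^p)^{d(p-1)}$.*

Since $\sigma_d$ decays faster than any exponential, $C$ is in fact bounded in terms of $p$ alone.

### Previous results

Van Schaftingen [9, Theorem 1] proved (1), with an unspecified constant $C(d,p)$, under the additional hypothesis

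$$
\varkappa(\Omega):=\sup_{x\in\Omega,\ 0<r<\operatorname{diam}\Omega}\frac{|\{y\in\mathbb R^d:|y-x|<r\}|}{|B(x,r)|}<\infty ,
$$

and with an additional factor $\varkappa(\Omega)^{sp}$ on the right. Since $\varkappa(\Omega)\ge1$, the theorem above contains his.

His proof is the simplest that I know of. It bounds averages of $|f-f(x)|$ by the maximal function of $|Df|$, and it proves a logarithmic estimate for BMO functions by chaining balls. It then integrates these two bounds over the radii and optimises a splitting radius at each point. The last step is the quantitative Hardy–Littlewood maximal theorem.

There are other approaches on $\mathbb R^d$.

- Brezis and Mironescu [2, Lemma 15.7] used a Littlewood–Paley decomposition to prove the analogue of (1) with a fractional seminorm on the right.
- Dao [4] replaced BMO by the larger space $\dot B^0_{\infty,\infty}$. That paper relies on Peetre's characterisation of Besov spaces and on maximal functions.
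- Hu, Li, Yang and Yuan [6] extended the inequality to ball Banach function spaces and higher-order differences. They use shifted dyadic grids, telescoping sums, Poincaré inequalities and maximal operators.

### What is new

The main contribution is the proof. Its tools are the inequalities of Jensen and Minkowski, Tonelli's theorem, monotone convergence, and the fundamental theorem of calculus on segments. The statement also improves on [9]: the constant does not depend on $\Omega$, and convex sets with $\varkappa(\Omega)=\infty$, such as slabs and solid paraboloids, are allowed. We do not recover the pointwise estimates of [6, 9] or the Besov refinement of [4].

The proof separates the two hypotheses on $f$ by means of a truncated energy. For $0\le\lambda<\infty$, put

$$
\delta_\lambda(x,y)=\min\{|f(x)-f(y)|,\lambda\},\qquad
E_\lambda=\iint_{\Omega\times\Omega}\frac{\delta_\lambda(x,y)^p}{|x-y|^{d+sp}}\,dx\,dy .
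$$

Lemma 1 bounds $[f]_{s,p}^p$ by $E_\lambda$ and involves no derivative. Lemma 2 bounds $E_\lambda$ by the Sobolev energy and does not involve BMO.

Such truncated energies appear in the lifting theory of Sobolev maps [10]. I have not found Lemma 1 in the literature, but its absorption argument is in the spirit of Fefferman and Stein's proof of the sharp function inequality [5]. On $\mathbb R^d$, and up to the value of the constant, Lemma 2 follows from an estimate of Nguyen [7] that was proved with maximal functions (see also [3]). We prove it directly, by applying the classical argument along segments [1, 8] to a convex majorant of $\min\{t,\lambda\}^p$. None of the cited results is needed below.

## 2. The proof

By convexity, the homothety with centre $x$ and ratio $r/R\le1$ maps $B(x,R)$ into $B(x,r)$. Hence

$$
|B(x,R)|\le (R/r)^d\,|B(x,r)|\qquad(x\in\Omega,\ 0<r\le R). \tag{2}
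$$

**Lemma 1.** *Let $1\le p<\infty$, $0<s<1$ and $f\in\mathrm{BMO}(\Omega)$. Then*

$$
[f]_{s,p}^p\le2^pE_\lambda\qquad\text{for}\quad\lambda=(6\cdot16^{1/s})^d\,\|f\|_{\mathrm{BMO}} .
$$

*Proof.* If $\lambda=0$, then $f$ is constant almost everywhere. We may therefore assume that $\lambda>0$ and $E_\lambda<\infty$. Fix $N\in(\lambda,\infty)$, so that $E_N\le(N/\lambda)^pE_\lambda<\infty$. Put

$$
\varepsilon=4^{-1/s},\qquad u(x,r)=\frac1{|B(x,\varepsilon r)|}\int_{B(x,\varepsilon r)}\delta_N(x,z)\,dz .
$$

Let $x,y\in\Omega$ with $|x-y|<r$. Both $B(x,\varepsilon r)$ and $B(y,\varepsilon r)$ lie in $B(x,2r)$, which lies in $B(y,3r)$. By (2), they occupy fractions at least $(\varepsilon/2)^d$ and $(\varepsilon/3)^d$ of $B(x,2r)$, respectively. The mean of $|f(z)-f(w)|$ over $z\in B(x,\varepsilon r)$ and $w\in B(y,\varepsilon r)$ is therefore at most $(6/\varepsilon^2)^d\|f\|_{\mathrm{BMO}}=\lambda$. Averaging the triangle inequality

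$$
\delta_N(x,y)\le\delta_N(x,z)+|f(z)-f(w)|+\delta_N(y,w)
$$

over these $z$ and $w$ gives $\delta_N(x,y)\le\lambda+u(x,r)+u(y,r)$. Since also $\delta_N(x,y)\le|f(x)-f(y)|$, we obtain

$$
\delta_N(x,y)\le\delta_\lambda(x,y)+u(x,r)+u(y,r). \tag{3}
$$

We take the norm of (3) in $L^p(\nu)$, where

$$
d\nu=(d+sp)\,\frac{dx\,dy\,dr}{r^{d+sp+1}}\qquad\text{on }\{(x,y,r):x,y\in\Omega,\ |x-y|<r\}.
$$

Integrating first in $r$ shows that $\int\delta_N^p\,d\nu=E_N$ and $\int\delta_\lambda^p\,d\nu=E_\lambda$. By Jensen's inequality and (2),

$$
\int_{B(x,r)}u(x,r)^p\,dy=|B(x,r)|\,u(x,r)^p\le\varepsilon^{-d}\int_{B(x,\varepsilon r)}\delta_N(x,z)^p\,dz .
$$

Integrating this in $x$ and $r$, and substituting $\rho=\varepsilon r$, we get

$$
\int u(x,r)^p\,d\nu\le\varepsilon^{-d}\,\varepsilon^{d+sp}E_N=4^{-p}E_N .
$$

The same bound holds for $u(y,r)$ by symmetry. Minkowski's inequality now turns (3) into

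$$
E_N^{1/p}\le E_\lambda^{1/p}+\tfrac12E_N^{1/p}.
$$

As $E_N$ is finite, $E_N\le2^pE_\lambda$. Let $N\to\infty$ and use monotone convergence. ∎

**Lemma 2.** *Let $1<p<\infty$, $1/p<s<1$, $\lambda\ge0$ and $f\in\dot W^{1,sp}(\Omega)$. Then*

$$
E_\lambda\le\frac{(p-1)\,\sigma_d}{sp\,(sp-1)(1-s)}\,\lambda^{(1-s)p}\int_\Omega|Df|^{sp}.
$$

*Proof.* Put $q=sp\in(1,p)$. The function

$$
\Phi(t)=p\int_0^t\min\{\tau,\lambda\}^{p-1}\,d\tau
$$

is convex and nondecreasing on $[0,\infty)$, and $\Phi(t)\ge\min\{t,\lambda\}^p$.

Fix $h\in\mathbb R^d$ and let $\Omega_h=\Omega\cap(\Omega-h)$. For $x\in\Omega_h$, the segment $[x,x+h]$ lies in $\Omega$. For almost every such $x$,

$$
|f(x+h)-f(x)|\le\int_0^1|h|\,|Df(x+th)|\,dt .
$$

(This is clear for smooth $f$, and both sides converge in $L^1_{\mathrm{loc}}(\Omega_h)$ under mollification.) By Jensen's inequality,

$$
\int_{\Omega_h}\delta_\lambda(x,x+h)^p\,dx
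\le\int_0^1\!\!\int_{\Omega_h}\Phi\big(|h|\,|Df(x+th)|\big)\,dx\,dt
\le\int_\Omega\Phi\big(|h|\,|Df(x)|\big)\,dx .
$$

Integrate against $|h|^{-d-q}\,dh$. Polar coordinates and the substitution $t=|h|\,|Df(x)|$ give

$$
E_\lambda\le\sigma_d\int_0^\infty\frac{\Phi(t)}{t^{q+1}}\,dt\ \int_\Omega|Df|^q .
$$

Finally, by Tonelli's theorem,

$$
\int_0^\infty\frac{\Phi(t)}{t^{q+1}}\,dt
=\frac pq\int_0^\infty\frac{\min\{\tau,\lambda\}^{p-1}}{\tau^q}\,d\tau
=\frac pq\Big(\frac1{p-q}+\frac1{q-1}\Big)\lambda^{p-q}
=\frac{(p-1)\,\lambda^{(1-s)p}}{sp\,(sp-1)(1-s)} .
$$

This proves the lemma. ∎

**Proof of the Theorem.** Apply Lemma 1, and then Lemma 2 with the same $\lambda$. Since $sp>1$, we have $(6\cdot16^{1/s})^{d(1-s)p}\le(6\cdot16^p)^{d(p-1)}$ and $1/(sp)<1$. This gives (1). ∎

## 3. Interpolation between fractional spaces

Lemma 1 alone also gives the inequality of Brezis and Mironescu [2, Lemma 15.7]. This was extended to convex sets in [9, Theorem 7], for $p_1>1$ and with a factor $\varkappa(\Omega)^{p_1}$. That factor is again unnecessary.

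**Corollary.** *Let $0<s<s_1<1$ and $1\le p_1<p<\infty$ satisfy $s_1p_1=sp$. For every open convex $\Omega\subseteq\mathbb R^d$ and every $f\in\mathrm{BMO}(\Omega)$ with $[f]_{s_1,p_1}<\infty$,*

$$
[f]_{s,p}^p\le2^p\,(6\cdot16^{1/s})^{d(p-p_1)}\,\|f\|_{\mathrm{BMO}}^{p-p_1}\,[f]_{s_1,p_1}^{p_1}.
$$

*Proof.* Insert $\delta_\lambda(x,y)^p\le\lambda^{p-p_1}|f(x)-f(y)|^{p_1}$ in Lemma 1. ∎
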